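# How Relevant and How Tractable is Mean-Field Reinforcement Learning? Sharp Rates and Optimal Inapproximability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yardim, Goldman and He showed that Lipschitz mean-field games can approximate $N$-player games poorly and can be PPAD-hard to solve. We sharpen both findings. First, we determine the worst-case $N$-player exploitability of a mean-field equilibrium up to constant factors. With $S$ states, a population operator of Lipschitz modulus $L$, and time weights $w_t$, it is
$$\Theta\Big(\sum_{t\ge0} w_t\min\Big\{1,\ \sqrt{S/N}\,\sum_{j\le t}\sum_{i\le j}L^i\Big\}\Big).$$
The lower bound holds for every horizon and discount factor, in games with a unique equilibrium. Second, we show that for every $\delta>0$ it is PPAD-hard to find a policy of exploitability $(1-\delta)H$, although every policy achieves $H$. This holds with two actions, population-independent dynamics, and a horizon $H$ and Lipschitz constant that depend only on $\delta$. For stationary games and every $L>1$, total variation error $1-L^{-c}$ is PPAD-hard for an absolute constant $c>0$, while any constant error above $1-L^{-1}$ is tractable.

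## 1 Introduction

A mean-field game (MFG) replaces a symmetric game among $N$ agents by the problem of one agent facing a deterministic population [9, 11]. Much of large-scale multi-agent reinforcement learning rests on this replacement. It is useful when the MFG solution is nearly an equilibrium of the finite game, and when that solution can be computed.

Yardim, Goldman and He [16] called these requirements *relevance* and *tractability*, and studied them for finite-horizon (FH-MFG) and stationary (Stat-MFG) games. Their upper and lower approximation bounds do not match, and their hardness results require an accuracy that shrinks with the number of states. This leaves two questions:

- *How many agents does the approximation need?* In particular, is the cubic dependence on the horizon real, and when does the rate $N^{-1/2}$ break down?
- *Are coarse solutions easier to compute?* In particular, does a dimension-free Lipschitz constant permit a constant-accuracy algorithm?

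### 1.1 Related Work

**Approximation.** Asymptotic guarantees go back to Saldi, Başar and Raginsky [15]. The explicit bounds of [16] are listed in Table 1. Later work extends upper bounds to heterogeneous [2, 17] and parameterized [3] games. For cooperative mean-field control, Motte and Pham [12] prove an upper bound whose exponent, like ours, is a ratio of logarithms of the discount factor and a Lipschitz constant. We know of no earlier matching lower bound in our setting.

Our upper bound refines the argument of [16], whose appendix already contains the double sum above. Amplifying sampling noise through the dynamics is also their idea. Our main addition is a construction that attains every factor in the upper bound simultaneously.

**Tractability.** The hardness results of [16] are listed in Table 2. A proof of the PCP-for-PPAD conjecture has recently been announced [13]. It offers a route to hardness at some small constant accuracy, but we do not use it. Hardness amplification for normal-form games is studied in [5].

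Our reduction adapts the path construction of Hirsch, Papadimitriou and Vavasis [8], Rubinstein's use of error-correcting codes within it [14], and the averaging device of [4]. The upper bound $1-1/L$ is due to Goebel [7]; see [6] for algorithms. Damping a hard map to bring its modulus near one is standard (e.g. [1]).

### 1.2 Our Contribution

Section 3 determines the worst-case approximation rate. Table 1 shows its regimes, with $\tau=\sqrt{S/N}$ and $H_\gamma=(1-\gamma)^{-1}$.

| Setting | Bounds in [16] | This paper (upper and lower) |
|---|---|---|
| FH, $L<1$ | $O(H^2/\sqrt N)$ | $\min\{H,\tau H^2\}$ |
| FH, $L=1$ | $O(H^3/\sqrt N)$ | $\min\{H,\tau H^3\}$ |
| FH, $L>1$ | $O(H^2L^H/\sqrt N)$; one example with $\Omega(H)$ for $N\lesssim 2^H$ | $\min\{1,\tau L^H\}+(H-\log_L\frac1\tau)_+$ |
| Stat, $L<1$ | $O(H_\gamma^3/\sqrt N)$ | $\min\{H_\gamma,\tau H_\gamma^2\}$ |
| Stat, $L=1$ | $O(H_\gamma^3/\sqrt N)$ | $\min\{H_\gamma,\tau H_\gamma^3\}$ |
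| Stat, $1<L<1/\gamma$ | none | $\tau$ |
| Stat, $L=1/\gamma$ | none | $\tau\log\frac1\tau$ |
| Stat, $L>1/\gamma$ | one example with $\Omega(N^{-\log_2(1/\gamma)})$ | $\tau^{\log_L(1/\gamma)}$ |

*Table 1: Worst-case exploitability in the $N$-player game.*

Section 4 proves hardness at constant accuracy, and then amplifies the constant until it approaches the trivial bound.

| Problem | Hard in [16] | Hard in this paper | Tractable |
|---|---|---|---|
| Stable distribution | $\ell_\infty$ error $\varepsilon/S$ | TV error $1-L^{-c}$, every $L>1$ | TV error above $1-L^{-1}$ |
| FH-MFG | exploitability $\varepsilon/S$, $O(S)$-Lipschitz rewards | exploitability $(1-\delta)H$, $O_\delta(1)$-Lipschitz rewards | exploitability $H$ |

*Table 2: PPAD-hardness of mean-field problems.*

## 2 Mean-Field Games: Definitions, Solution Concepts

**Notation.** The state and action sets $\mathcal S,\mathcal A$ are finite. We write $\Delta_{\mathcal S}$ for the simplex, $e_s$ for its vertices, $\mathrm{TV}(\mu,\nu)=\frac12\|\mu-\nu\|_1$, and $x_+=\max\{x,0\}$. A policy is a map $\pi:\mathcal S\to\Delta_{\mathcal A}$.

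**Definition 1 (Lipschitz games).** $\mathcal P_K$ is the set of kernels $P(\cdot|s,a,\mu)$ that are $K$-Lipschitz in $\mu$ for the $\ell_1$ norm. $\mathcal R_\lambda$ is the set of rewards $R(s,a,\mu)\in[0,1]$ that are $\lambda$-Lipschitz in $\mu$. The population operator is
$$\Gamma_P(\mu,\pi)=\sum_{s,a}\mu(s)\pi(a|s)P(\cdot|s,a,\mu).$$
A game has *modulus* $L$ if $\Gamma_P(\cdot,\pi)$ is $L$-Lipschitz for every $\pi$.

**Definition 2 (FH-MFG, Stat-MFG).** Let $w_t=\mathbf 1\{t<H\}$ in the FH-MFG and $w_t=\gamma^t$ in the Stat-MFG. Policies $(\pi_t)$ generate the flow $\mu_{t+1}=\Gamma_P(\mu_t,\pi_t)$. Against this flow, an agent with $s_0\sim\mu_0$ and $s_{t+1}\sim P(\cdot|s_t,a_t,\mu_t)$ earns $\mathbb E\sum_t w_tR(s_t,a_t,\mu_t)$.

The *exploitability* of $(\pi_t)$ is the optimal such payoff minus the payoff of $(\pi_t)$. An *equilibrium* has exploitability zero. In the FH-MFG, $\mu_0$ is given. In the Stat-MFG, $\mu_0$ is part of the solution, and $\mu_t,\pi_t$ must be constant in $t$.

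**Definition 3 ($N$-player game).** Initial states are i.i.d. with law $\mu_0$. Players move independently given the past, and the empirical state distribution $\hat\mu_t$ replaces $\mu_t$ in $P$ and $R$.

Suppose all players follow an MFG equilibrium. Then $\mathcal E_N$ is the largest gain of one player from switching to another policy sequence, required to be stationary in the Stat-MFG. This is the quantity studied in [16]. We write $\mathcal E_N^+\ge\mathcal E_N$ for the largest gain when the deviation may depend on the entire history of all players.

## 3 Approximation Properties of MFG

Both solution concepts are governed by one expression. Define
$$\alpha_t=\sum_{i=0}^tL^i,\qquad A_t=\sum_{j=0}^t\alpha_j,\qquad \Phi=\sum_{t\ge0}w_t\min\{1,A_t\sqrt{S/N}\}.$$

### 3.1 Upper Bound

**Theorem 1 (Approximation of the $N$-player game).** Let $|\mathcal S|\le S$, $P\in\mathcal P_K$ and $R\in\mathcal R_\lambda$. Let $(\mu_t,\pi_t)$ be an equilibrium of the FH-MFG or the Stat-MFG such that each $\Gamma_P(\cdot,\pi_t)$ is $L$-Lipschitz. Then
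$$\mathcal E_N^+\le6\max\{1,K,\lambda\}\,\Phi.$$

*Proof (sketch).* Sampling errors accumulate in the population, which gives $\alpha_t$. Population errors accumulate in the state of the deviating player, which gives $A_t$. The full proof is in Appendix A.1. ∎

### 3.2 Matching Lower Bound

Our main approximation result is that both accumulations occur at full strength in a single game.

**Theorem 2 (Approximation lower bound).** For every $\Lambda\ge1$ there are $c,N_0>0$ with the following property. Let $L\in[1/\Lambda,\Lambda]$, $S\ge4$ and $N\ge N_0$. There is a game of modulus $L$ with at most $S$ states, two actions, $P\in\mathcal P_{5+4L/3}$ and $R\in\mathcal R_1$, together with an initial distribution, such that for all $H\ge1$ and $\gamma\in(0,1)$:

1. The FH-MFG and the Stat-MFG each have a unique equilibrium, up to the choice between two identical actions at one state.
2. In both settings, $\mathcal E_N\ge c\,\Phi$.

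*Proof (sketch).* A block of states produces fresh sampling noise in every round. An accumulator state collects the positive part of this noise, and the total is multiplied by about $L$ per round. A player may *bet*, which redirects her chance of entering the accumulator to a rewarding state. The mass of that state is regulated so that its occupants almost never change. Betting is strictly unprofitable in the mean-field limit. With $N$ players, it secures a permanent reward by time $t$ with probability $\Omega(\min\{1,A_t\sqrt{S/N}\})$. The full proof is in Appendix A.2. ∎

**Corollary 3.** Fix $L>0$, and let $S\ge4$ and $N\ge\max\{N_0,4S\}$. Consider games of modulus $L$ with at most $S$ states, $P\in\mathcal P_{5+4L/3}$ and $R\in\mathcal R_1$. The worst-case values of $\mathcal E_N$ and $\mathcal E_N^+$ both have the order given in Table 1. The constants depend only on $L$, and in the last three rows also on $\gamma$.

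*Proof.* Both values are $\Theta(\Phi)$ by Theorems 1 and 2. For $L<1$, $L=1$ and $L>1$, the order of $A_t$ is $t+1$, $(t+1)^2$ and $L^t$ respectively. Split the sum at the first $t$ with $\tau A_t\ge1$ and sum each part. ∎

The rate $N^{-1/2}$ thus survives expansive dynamics exactly when $\gamma L<1$. Theorem 2 also improves the lower bounds of [16] within their own Lipschitz classes:

- For $P\in\mathcal P_8$, taking $L=9/4$ gives exploitability $\Omega(H)$ up to $N=5^H$, in place of $2^H$.
- For $P\in\mathcal P_7$ and $\gamma>2/3$, taking $L=3/2$ gives $N^{-\log_{9/4}(1/\gamma)}$, in place of $N^{-\log_2(1/\gamma)}$.

**A remark.** Our game depends on $N$, as does the stationary example of [16], though not their finite-horizon one. If uniqueness is not required, a fixed game attains the same rates for infinitely many $N$; see the end of Appendix A.2.

## 4 Computational Tractability of MFG

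### 4.1 The Class PPAD and the Input Model

In End-of-the-Line, Boolean circuits describe a directed graph with in-degrees and out-degrees at most one. Given a source $o$, one must find a sink or another source. A problem is PPAD-hard if End-of-the-Line reduces to it in polynomial time [4].

Following [16], dynamics and rewards are *simple* if they are built from the coordinates of $\mu$ using $+,-,\times,\div,\max,\min$. We represent them by circuits with rational constants. All our instances satisfy the stated Lipschitz bounds and can be evaluated exactly in polynomial time.

### 4.2 Complexity of Stat-MFG

With a single action, an equilibrium is a fixed point of $\Gamma_P$.

**Theorem 4.** There is an absolute constant $c>0$ such that the following problem is PPAD-hard for every fixed rational $L>1$. Given simple dynamics $P\in\mathcal P_L$ with one action and modulus $L$, find $\mu$ with
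$$\mathrm{TV}(\Gamma_P(\mu),\mu)\le1-L^{-c}.$$

*Proof (sketch).* We construct an instance with constant gap and constant modulus, and run $\Theta(\log L)$ copies on a product space. Each copy reads the population after reweighting by the earlier copies. The overlap between $\mu$ and $\Gamma_P(\mu)$ then decays geometrically, even for correlated $\mu$. The full proof is in Appendices B.1–B.3. ∎

The exponent cannot exceed one unless PPAD is in polynomial time, by Goebel's argument [7]. Fix $\nu\in\Delta_{\mathcal S}$ and put $\vartheta=(1-\eta)/L$. The map $\mu\mapsto(1-\vartheta)\nu+\vartheta\Gamma_P(\mu)$ is a $(1-\eta)$-contraction within TV distance $1-\vartheta$ of $\Gamma_P$. After $O(\eta^{-1}\log\eta^{-1})$ iterations, the error is at most $1-L^{-1}+2\eta$.

### 4.3 Complexity of FH-MFG

**Theorem 5 (Optimal inapproximability).** Consider FH-MFGs with two actions, simple rewards, and dynamics independent of $\mu$.

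1. There is an absolute $\varepsilon_0>0$ such that finding a policy of exploitability at most $\varepsilon_0$ is PPAD-hard for $H=2$ and $R\in\mathcal R_1$.
2. For every $\delta\in(0,\frac12)$ there are $\lambda=\delta^{-O(1)}$ and $H_0=O(\delta^{-1}\log\delta^{-1})$ with the following property. For every fixed $H\ge H_0$, finding a policy of exploitability at most $(1-\delta)H$ is PPAD-hard for $R\in\mathcal R_\lambda$.

*Proof (sketch).* The agent answers $k$ random binary questions in turn, and is then paid the product of her scores in every round. A best response scores $1$. The population's average score is exponentially small in $k$ unless its answers encode a solution. The full proof is in Appendices B.1, B.2 and B.4. ∎

## 5 Discussion and Conclusion

The modulus $L$ determines the worst-case approximation error up to constants. It also locates the tractable accuracy for stable distributions, at $\Theta(L-1)$ near $L=1$ and at $1-L^{-\Theta(1)}$ for large $L$. For finite horizons, no fixed fraction of the trivial guarantee can be saved over all Lipschitz games.

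We have not determined the best exponent $c$ in Theorem 4. Our hard instances use general circuits, so they do not subsume the result of [16] on linear rewards.

## A MFG Approximation Results

Let $\mathcal F_t$ be generated by all states up to time $t$ and all actions before time $t$.

### A.1 Upper Bound: Extended Proof of Theorem 1

Let player 1 use any strategy while the others follow $(\pi_t)$. Put $E_t=\mathbb E\|\hat\mu_t-\mu_t\|_1$.

**Step 1: Population error.** Let $\nu=\mathbb E[\hat\mu_{t+1}|\mathcal F_t]$. The next states are conditionally independent, so $\hat\mu_{t+1}(s)$ has conditional variance at most $\nu(s)/N$. By Cauchy–Schwarz, $\mathbb E\|\hat\mu_{t+1}-\nu\|_1\le\tau$. In the same way, $E_0\le\tau$.

Only one player deviates, so $\|\nu-\Gamma_P(\hat\mu_t,\pi_t)\|_1\le2/N\le2\tau$. Hence $E_{t+1}\le LE_t+3\tau$, and $E_t\le3\tau\alpha_t$.

**Step 2: Payoff error.** Introduce a shadow agent who starts at the state of player 1 and faces the flow $(\mu_t)$. Until their states first differ, the shadow copies player 1's action, and their transitions are maximally coupled. Afterwards it follows $(\pi_t)$.

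They separate by time $t$ with probability at most $\frac K2\sum_{j<t}E_j$. Their expected rewards at time $t$ therefore differ by at most
$$\min\Big\{1,\ \lambda E_t+\frac K2\sum_{j<t}E_j\Big\}\le3\max\{1,K,\lambda\}\min\{1,\tau A_t\}.$$

The shadow uses a randomized history-dependent policy in the Markov decision process defined by $(\mu_t)$. Its payoff is thus at most the equilibrium value, with equality when player 1 follows $(\pi_t)$. Apply the displayed bound once to the deviation and once to $(\pi_t)$, and sum with weights $w_t$. ∎

### A.2 Lower Bound: Extended Proof of Theorem 2

**Defining the game.** Set
$$\kappa=3+2L,\quad \theta=\frac1{60\kappa},\quad n=\min\{S-3,\lfloor\theta^2N\rfloor\},\quad \sigma=\sqrt{\frac nN},\quad \epsilon=\frac\sigma{30},\quad q=\frac{\lceil N/5\rceil}N.$$
For $N_0$ large, $n\ge1$ and $q\in[\frac15,\frac14]$. Note that $\sigma\le\theta$.

The states are $1,\dots,n$, a base state $\mathsf b$, an accumulator $\mathsf x$, and a rewarding state $\mathsf g$. Let $U$ be uniform on $\{1,\dots,n\}$. The initial distribution is
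$$\mu^*=\tfrac14U+qe_{\mathsf g}+(\tfrac34-q)e_{\mathsf b}.$$
Define the following functions of $\mu$:
$$Y=\mu(\mathsf x)+\sum_{i=1}^n\Big(\mu(i)-\frac1{4n}\Big)_+,\qquad Z=(Y-\epsilon)_+,$$
$$f=\frac L\kappa(1-e^{-\kappa Z}),\qquad m=\min\{q,\mu(\mathsf g)\}.$$
Then $Y\le1$, $f\le\frac12$ and $m\le\frac14$.

The actions are $0$ and $1$. A player *bets* if she plays $1$ at a state other than $\mathsf x$. A player at $\mathsf g$ is *retained* there with probability $q/\max\{q,\mu(\mathsf g)\}$ and is otherwise *released*. All players who are not retained are *movers*; their total mass is $1-m$. A mover draws her next state from
$$\frac1{1-m}\Big[\tfrac14U+(q-m)e_{\mathsf g}+(\tfrac34-q-f)e_{\mathsf b}+fe_z\Big],\tag{1}$$
where $z=\mathsf g$ if she bets and $z=\mathsf x$ otherwise. The reward is
$$R=\tfrac13\big(1+\mathbf 1\{s=\mathsf g\}+\mathbf 1\{\text{bet}\}(Y-\epsilon)\big).$$

**Lipschitz bounds.** Summing the transitions gives
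$$\Gamma_P(\mu,\pi)=\mu^*+f\big((1-\beta)e_{\mathsf x}+\beta e_{\mathsf g}-e_{\mathsf b}\big),\tag{2}$$
where
$$\beta=\frac{\sum_{s\ne\mathsf x,\mathsf g}\mu(s)\pi(1|s)+(\mu(\mathsf g)-q)_+\pi(1|\mathsf g)}{1-m}\in[0,1]$$
is the fraction of movers who bet.

A sum $\sum_sh_s(\mu(s))$ of nondecreasing 1-Lipschitz functions is 1-Lipschitz for TV. This applies to $Y$, $m$, $\mu(\mathsf g)$ and the numerator of $\beta$. In particular, $R\in\mathcal R_1$.

Move $\mu$ along a segment at unit TV speed. Almost everywhere,
$$|\dot f|\le Le^{-\kappa Z}=L-\kappa f,\qquad|\dot\beta|\le\tfrac43(1+\beta)\le3.$$
The TV speed of (2) is at most $|\dot f|+f|\dot\beta|\le L$, so the game has modulus $L$.

The TV speed of (1) is at most $\frac43(|\dot m|+|\dot f|)$. The retention probability has speed at most $1/q\le5$, and it varies only where $m$ is constant. Hence $P\in\mathcal P_{5+4L/3}$.

**Step 1: Solution of the MFG.** At $\mu^*$ we have $Y=f=0$. Actions then have no effect on transitions, and betting costs $\epsilon/3$. Since $\mu^*$ charges every state except $\mathsf x$, the only best response to the constant flow $\mu^*$ is never to bet. By (2), every policy generates this flow from $\mu^*$. This settles the FH-MFG and provides a stationary equilibrium.

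Let $(\mu,\pi)$ be any stationary equilibrium. By (2), $Y=\mu(\mathsf x)=(1-\beta)f$. Suppose $f>0$, so that $Y>\epsilon$.

The optimal value function attains its maximum at $\mathsf g$. Indeed, the Bellman operator preserves this property: a player at $\mathsf g$ can copy any other player's betting decision, earns at least as much, and either stays at $\mathsf g$ or moves by the same law.

Betting is therefore strictly better than not betting at every $s\ne\mathsf x$, and $\pi$ must bet at every such state with $\mu(s)>0$. Then $1-\beta=\mu(\mathsf x)/(1-m)$, so
$$\mu(\mathsf x)=\frac{f\,\mu(\mathsf x)}{1-m}\le\tfrac23\mu(\mathsf x).$$
This forces $Y=0$, a contradiction. Hence $f=0$ and $\mu=\mu^*$, proving part 1.

**Step 2: Growth of the fluctuations.** In the $N$-player game, write $Y_t,Z_t,f_t$ for the values at $\hat\mu_t$. Put $X_t=\hat\mu_t(\mathsf x)$ and $W_t=Y_t-X_t$.

Given the past, and regardless of who bets, $N\hat\mu_t(i)$ is a sum of independent Bernoulli variables with parameters at most $\frac13$ and total mean $N/(4n)$. This includes $t=0$. Its variance $v$ lies in $[N/(6n),N/(4n)]$, so $v\ge\frac16$.

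The centered sum $\xi$ satisfies $\mathbb E\xi^4\le3v^2+v\le9v^2$. Hölder's inequality gives
$$\mathbb E\xi_+=\tfrac12\mathbb E|\xi|\ge\frac{v^{3/2}}{2(\mathbb E\xi^4)^{1/2}}\ge\frac{\sqrt v}6.$$
Summing over $i$,
$$\mathbb EW_t\ge\sigma/15,\qquad\|W_t\|_{L^2}\le\sigma/2.\tag{3}$$

Through Step 4, assume that nobody bets. Then $X_0=0$ and $\mathbb E[X_{t+1}|\mathcal F_t]=f_t\le LY_t$. The conditional variance of $X_{t+1}$ is at most $1/(4N)\le\sigma^2/4$. With (3), this yields $\|Y_{t+1}\|_{L^2}\le L\|Y_t\|_{L^2}+\sigma$, so
$$\|Y_t\|_{L^2}\le\sigma\alpha_t.\tag{4}$$

Next, $f_t\ge L(Z_t-\frac\kappa2Z_t^2)$. By (3), $\mathbb EZ_t\ge\mathbb Ef_{t-1}+\sigma/30$, where $f_{-1}=0$. Therefore
$$\mathbb Ef_t\ge L\Big(\mathbb Ef_{t-1}+\frac\sigma{30}-\frac\kappa2\sigma^2\alpha_t^2\Big).$$
Unrolling and using $L^{t-j}\alpha_j\le\alpha_t$, we obtain
$$\mathbb Ef_t\ge L\sigma\alpha_t\Big(\frac1{30}-\frac\kappa2\sigma A_t\Big).\tag{5}$$

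**Step 3: Hitting time of $\mathsf x$.** Let $s_t$ be the state of player 1, let $T$ be her first visit to $\mathsf x$, and put $p_t=\mathbb P(T\le t)$.

The players' trajectories are exchangeable. Thus $\mathbb P(s_{j+1}=\mathsf x)=\mathbb Ef_j$. For $i\le j$, exchangeability, (1) and (4) also give
$$\mathbb P(s_i=s_{j+1}=\mathsf x)\le\tfrac43\mathbb E[\mathbf 1\{s_i=\mathsf x\}f_j]=\tfrac43\mathbb E[X_if_j]\le\tfrac43L\sigma^2\alpha_i\alpha_j.$$
By Bonferroni's inequality, (5) and $\frac43\le\frac\kappa2$,
$$p_{t+1}\ge L\sigma A_t\big(\tfrac1{30}-\kappa\sigma A_t\big).$$

So $p_{t+1}\ge L\sigma A_t/60$ whenever $\sigma A_t\le\theta$, which holds at least for $t=0$. Moreover, $A_{t+1}\le(2+L)A_t$, and $p_t$ is nondecreasing. Using the last index with $\sigma A_t\le\theta$ for all later times, we get
$$p_t\ge c_1\min\{1,\sigma A_t\}\quad(t\ge1),\qquad c_1=\frac{L\theta}{60(2+L)}.\tag{6}$$

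**Step 4: Turnover at $\mathsf g$.** Let $Q=qN$, an integer, and $D_t=|N\hat\mu_t(\mathsf g)-Q|$.

If $\mathsf g$ holds more than $Q$ players, nobody enters, and the number released is binomial with mean $D_t$. If it holds fewer, nobody is released, and the number entering is binomial with mean $D_t$. In either case $D_{t+1}=|B-D_t|$ for a binomial variable $B$ of mean $D_t$. Consequently
$$\mathbb E[D_{t+1}^2|\mathcal F_t]\le D_t,\qquad\mathbb E[D_{t+1}|\mathcal F_t]\le\tfrac34D_t.$$
The second inequality follows from the first unless $D_t=1$. In that case $\mathbb E|B-1|=2\mathbb P(B=0)\le2/e<\frac34$.

A given player enters $\mathsf g$ or is released in round $t$ with conditional probability at most $D_t/Q$. Hence, starting from any configuration with discrepancy $D$,
$$\mathbb P(\text{player 1 ever enters }\mathsf g\text{ or is released})\le4D/Q\le20D/N.\tag{7}$$
Under the i.i.d. initial distribution, $\mathbb ED_0^2\le N/4$, so
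$$\mathbb E\sup_tD_t^2\le\mathbb ED_0^2+\sum_{t\ge0}\mathbb ED_t\le N/4+2\sqrt N\le N.\tag{8}$$

**Step 5: Bounding exploitability.** Consider a second system in which player 1 always plays action $1$, and denote her state there by $s_t'$. Use the same randomness in both systems until she first draws the last term of (1). This happens at time $T$. At that time $s_T=\mathsf x$ and $s'_T=\mathsf g$, while all other players' states agree.

By (7) and the strong Markov property, she later reaches $\mathsf g$ in the first system with probability at most $20D_T/N$. In the second system, her action does not affect transitions while she is retained. So (7) applies there too, and she is ever released with probability at most $20(D_T+1)/N$.

By Cauchy–Schwarz and (8), for $t\ge1$,
$$\mathbb P(s'_t=\mathsf g)-\mathbb P(s_t=\mathsf g)\ge\mathbb E\Big[\mathbf 1\{T\le t\}\Big(1-\frac{40D_T+20}N\Big)\Big]\ge p_t-60\sqrt{\frac{p_t}N}\ge\frac{p_t}2.$$
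The last inequality holds for large $N_0$, since $Np_t\ge c_1\sqrt N$ by (6).

The deviating player never visits $\mathsf x$, so she bets in every round. By (3), her term $Y-\epsilon$ has mean at least $\sigma/30$. Her expected gain in each round $t\ge0$ is thus at least
$$\frac\sigma{90}+\frac{p_t}6\ge c_2\min\{1,\sigma A_t\},\qquad c_2=\min\Big\{\frac1{90},\frac{c_1}6\Big\}.$$

Finally, $n\ge\min\{S/4,\theta^2N/2\}$ and $A_t\ge1$ imply $\min\{1,\sigma A_t\}\ge\frac\theta2\min\{1,\tau A_t\}$. Summing with weights $w_t$ proves part 2. All constants are uniform over $L\in[1/\Lambda,\Lambda]$. ∎

**A note on fixed games.** Take $n=S-3$, $q=\frac15$ and $\epsilon=0$. The game no longer depends on $N$, and never betting remains an equilibrium. Steps 2–5 apply to every sufficiently large $N$ divisible by $5$.

## B Intractability Results

All constants in $O(\cdot)$ below are absolute. For a vector $y$, let $|y|$ be the *average* absolute value of its coordinates. For a map $\psi:[0,1]^n\to[-1,1]^n$ with positive and negative parts $\psi^\pm$, define
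$$\mathrm{reg}(y)=\frac1n\sum_{i=1}^n\big[(1-y_i)\psi_i^+(y)+y_i\psi_i^-(y)\big].$$

### B.1 A Hard Problem with Constant Gap

We use the following standard fact [10]. For some absolute $\rho\in(0,1)$, binary strings $u$ of any given length have codewords $c_u\in\{0,1\}^\ell$, computable in polynomial time, such that a polynomial-time decoder recovers $u$ from any word within Hamming distance $\rho\ell$ of $c_u$. In particular, $|c_u-c_v|>\rho$ for $u\ne v$. We take $\rho$ rational.

**Lemma 6.** There is an absolute rational $\varepsilon\in(0,1)$ with the following property. From an End-of-the-Line instance one can construct, in polynomial time, a simple map $\psi$ such that:

1. $\|\psi(y)-\psi(y')\|_\infty\le O(1)\,|y-y'|$ for all $y,y'$.
2. Any rational $y$ with $\mathrm{reg}(y)\le\varepsilon$ yields a solution in polynomial time.

*Proof.* Discard loops and isolated vertices, and subdivide each edge. The resulting graph is bipartite with vertex set $V=V_0\cup V_1$, has no cycle shorter than four, and has the same solutions. Let $v^+$ be the successor of $v$, with $v^+=v$ at a sink.

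**Step 1: A map on the cone over the graph.** Identify an edge $u\to v$ with the segment $[e_u,e_v]\subset\mathbb R^V$. Let $\mathcal C$ consist of all $rp$ with $r\in[0,1]$ and $p$ on an edge.

For $h\in[-1,1]$, let $p[h]$ be obtained by sliding $p$ a signed distance $h$ along its path, stopping at the ends. Explicitly, for $p$ on $u\to v$ and $h\ge0$,
$$p[h]=p+\min\{h,p_u\}(e_v-e_u)+(h-p_u)_+(e_{v^+}-e_v).$$
For $h\le0$, slide by $-h$ in the reversed graph. Sliding is 2-Lipschitz in $h$ for the $\ell_1$ norm.

We have $p[1]=p_ue_v+p_ve_{v^+}$. Hence $\|p[1]-p\|_1\ge1$ unless $v$ is a sink, in which case $p[1]=e_v$. Likewise, $\|p[-1]-p\|_1\ge1$ unless $u$ is a source, in which case $p[-1]=e_u$.

Define
$$G(rp)=\max\{p_o,\min\{1,4r-2\}\}\;p\big[\max\{-1,8r-7\}\big]+\big(\min\{1,2-4r\}-p_o\big)_+e_o.\tag{9}$$
Since $p_o>0$ implies $p[-1]=e_o$, this reads
$$G(rp)=\begin{cases}e_o,&r\le\frac14,\\ \max\{p_o,2-4r\}\,e_o,&\frac14\le r\le\frac12,\\ \max\{p_o,4r-2\}\,p[-1],&\frac12\le r\le\frac34,\\ p[8r-7],&\frac34\le r\le1.\end{cases}$$
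So $G$ maps $\mathcal C$ to itself and is $O(1)$-Lipschitz on each triangle $\mathrm{conv}\{0,e_u,e_v\}$ over an edge.

*Claim: if $\|G(x)-x\|_1\le\eta:=\frac1{100}$, then the support of $x$ contains a solution.*

Write $x=rp$ and $G(x)=r'p'$. Then $r'$ is within $\eta$ of $r$. This forces $r>\frac14$, and gives $\|p-p'\|_1\le2\eta/r\le8\eta$.

- If $r\le\frac34$, then $p'\ne e_o$, since otherwise $r'\ge p_o\ge1-4\eta>r+\eta$. Thus $r>\frac12$ and $p'=p[-1]$. It follows that $p'=e_u$ for a source $u\ne o$, and $p_u>0$.
- If $r>\frac34$, then $r'=1$ and $r\ge1-\eta$. Thus $\|p[1]-p\|_1\le16\eta+8\eta<1$, so $p$ charges a sink.

This proves the claim.

**Step 2: Decoding.** Let $n=4\ell$, and split $y$ into four blocks $y^0,y^1,z^0,z^1$ of length $\ell$. For $u\in V_j$, put
$$\xi_u(y)=\Big(|z^j|-\frac3\rho|y^j-c_u|\Big)_+.$$
If $\xi_u>0$, then $|y^j-c_u|<\rho/3$. So at most one coordinate of $\xi$ in each $V_j$ is positive. It follows that $\xi$ is $O(1)$-Lipschitz from $|\cdot|$ to $\ell_1$, with values in the union of squares
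$$\mathcal Q=\{ae_u+be_v:\ u\in V_0,\ v\in V_1,\ a,b\in[0,1]\}\supset\mathcal C.$$

Define $J:\mathcal Q\to\mathcal C$ by
$$J(ae_u+be_v)=\begin{cases}(ae_u+be_v)/\max\{1,a+b\},&u,v\text{ adjacent},\\(a-b)_+e_u+(b-a)_+e_v,&\text{otherwise}.\end{cases}$$
This map is well defined, fixes $\mathcal C$, and is 2-Lipschitz on each square.

Any two points of $\mathcal Q$ are joined through squares by a path whose length equals their $\ell_1$ distance: change one class at a time, passing through weight zero when the vertex changes. Hence $J$ is 2-Lipschitz, and $G\circ J$ is $O(1)$-Lipschitz, on all of $\mathcal Q$.

Write $\omega=G(J(\xi(y)))=\omega_0e_{u_0}+\omega_1e_{u_1}$ with $u_j\in V_j$. Define
$$\psi(y)=\omega_j(2c_{u_j}-\mathbf 1)\ \text{ on block }y^j,\qquad\psi(y)=(\omega_j-|z^j|)\mathbf 1\ \text{ on block }z^j.$$
Each coordinate is linear in $(\omega,|z^0|,|z^1|)$ with coefficients in $[-1,1]$. This proves property 1.

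**Step 3: Error propagation.** Suppose $\mathrm{reg}(y)\le\varepsilon$. The average summand on each block is then at most $4\varepsilon$, which gives
$$\omega_j|y^j-c_{u_j}|\le4\varepsilon,\qquad(\omega_j-|z^j|)^2\le4\varepsilon.$$

If $\omega_j\le\sqrt\varepsilon$, the $V_j$-parts of $\xi$ and $\omega$ both have norm $O(\sqrt\varepsilon)$. Otherwise $|y^j-c_{u_j}|\le4\sqrt\varepsilon<\rho/3$ for small $\varepsilon$. Then $\xi$ vanishes on $V_j\setminus\{u_j\}$, and $\xi_{u_j}=\omega_j+O(\sqrt\varepsilon)$.

Therefore $\|\xi-\omega\|_1=O(\sqrt\varepsilon)$. For $x=J(\xi)$,
$$\|x-G(x)\|_1=\|J(\xi)-J(\omega)\|_1=O(\sqrt\varepsilon).$$
Choose $\varepsilon$ so that this is at most $\eta$. By the claim, one of the at most two vertices charged by $\xi(y)$ is a solution. These vertices are found by rounding and decoding $y^0$ and $y^1$, which proves property 2.

**Step 4: The map $\psi$ is simple.** Choose $2n+1$ disjoint intervals of equal positive length in $[\frac13,\frac23]$. For each interval, build a circuit that rounds $y^0,y^1$ using the linear ramp equal to $0$ below the interval and $1$ above it. Call this copy *good* if no coordinate of $y$ lies in its interval. At least $n+1$ copies are good.

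In a good copy all rounded values are bits, so $\min$, $\max$ and $1-(\cdot)$ simulate Boolean computation exactly. Decode both blocks, replacing an invalid output by a fixed vertex of $V_j$. If $\xi_u(y)>0$, the rounded block differs from $c_u$ in a fraction at most $3|y^j-c_u|<\rho$ of positions, so the decoder returns $u$. Evaluating $\xi$ at the two decoded vertices $u,v$, using the unrounded $y$, thus gives $\xi(y)=ae_u+be_v$ exactly.

Adjacency, orientation, neighbors, equality with $o$, and codewords are Boolean computations. Their output bits select the appropriate formulas by multiplication. For nonadjacent $u,v$, use
$$G(J(\xi))=G((a-b)_+e_u)+G((b-a)_+e_v)-e_o.$$
To evaluate $G(x)$ on a triangle containing $e_u$, use (9) with $r=\|x\|_1$ and
$$p=\frac{x+(\frac14-r)_+e_u}{\max\{r,\frac14\}}.$$
This is valid because $G$ is constant for $r\le\frac14$. Only $O(1)$ vertices are involved, and no denominator vanishes in any copy.

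Every good copy therefore outputs $\psi(y)$. So does the coordinatewise median of all copies, which a sorting network computes using $\min$ and $\max$. The circuit has polynomial size and $O(1)$ multiplications and divisions along each path. ∎

### B.2 Successive Reweighting

Let $X=\{1,\dots,n\}\times\{0,1\}$. For $p\in\Delta_X$, put $y(p)_i=\min\{1,np(i,1)\}$. Then $|y(p)-y(p')|\le\|p-p'\|_1$.

**Lemma 7.** Suppose $p\mapsto\phi_p\in[\frac12,2]^X$ satisfies
$$\sum_sp(s)\,|\phi_p(s)-\phi_{p'}(s)|\le M\|p-p'\|_1.$$
For $\mu\in\Delta_{X^k}$, set $\mu^1=\mu$. Recursively, let $p_j$ be the $j$-th marginal of $\mu^j$, and put
$$\mu^{j+1}(s)=\frac{\mu^j(s)\,\phi_{p_j}(s_j)}{\langle p_j,\phi_{p_j}\rangle}.$$
Then $\mu\mapsto p_j$ is $(4M+8)^{j-1}$-Lipschitz. Moreover, $\Psi_\mu(s)=\prod_{j=1}^k\phi_{p_j}(s_j)$ satisfies
$$\langle\mu,\Psi_\mu\rangle=\prod_{j=1}^k\langle p_j,\phi_{p_j}\rangle.\tag{10}$$

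*Proof.* The numerator defining $\mu^{j+1}$ is $(M+2)$-Lipschitz in $\mu^j$ and has mass at least $\frac12$. Normalization is 4-Lipschitz on such vectors, which gives the first claim. Identity (10) states that $\mu^{k+1}$ has mass one. ∎

### B.3 Proof of Intractability of Stat-MFG

**Step 1: The base operator.** For $y=y(p)$, let
$$y_i'=y_i+(1-y_i)\psi_i^+(y)-y_i\psi_i^-(y)\in[0,1].$$
Put $F_0(p)(i,1)=y_i'/n$ and $F_0(p)(i,0)=(1-y_i')/n$. Then $F_0$ is $O(1)$-Lipschitz, and
$$\mathrm{reg}(y)=|y'-y|\le\|F_0(p)-p\|_1.$$

Let $F$ be the mixture of $F_0$ with the uniform distribution, giving the latter weight $\varepsilon/4$. It is simple, strictly positive and $O(1)$-Lipschitz. If $\mathrm{TV}(F(p),p)\le\varepsilon/4$, then $\mathrm{reg}(y(p))\le\varepsilon$, and Lemma 6 yields a solution.

**Step 2: The weights.** With $q=F(p)$, define coordinatewise
$$\phi_p=\frac{p+2q}{2p+q}\in[\tfrac12,2].$$
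At each coordinate,
$$p\,|\phi_p-\phi_{p'}|=\frac{3p\,|p'q-pq'|}{(2p+q)(2p'+q')}\le\tfrac32\big(|p-p'|+|q-q'|\big).$$
So Lemma 7 applies with $M=O(1)$.

With $\chi=(q-p)/(q+p)$, direct calculation gives
$$p\phi_p+\frac q{\phi_p}=(p+q)\Big(1-\frac{4\chi^2}{9-\chi^2}\Big).$$
The mean absolute value of $\chi$ under the distribution $(p+q)/2$ is $\mathrm{TV}(p,q)$. The AM–GM and Jensen inequalities therefore give
$$\sqrt{\langle p,\phi_p\rangle\langle q,1/\phi_p\rangle}\le1-\tfrac49\mathrm{TV}(p,q)^2.\tag{11}$$

**Step 3: Amplification.** On $X^k$, define $\Gamma(\mu)=F(p_1)\otimes\dots\otimes F(p_k)$. By Lemma 7, this map is $B^k$-Lipschitz for an absolute integer $B\ge2$. By Cauchy–Schwarz, (10) and (11),
$$\begin{aligned}1-\mathrm{TV}(\mu,\Gamma(\mu))&\le\sum_s\sqrt{\mu(s)\,\Gamma(\mu)(s)}\\&\le\sqrt{\langle\mu,\Psi_\mu\rangle\langle\Gamma(\mu),1/\Psi_\mu\rangle}\\&\le\prod_{j=1}^k\Big(1-\tfrac49\mathrm{TV}(p_j,F(p_j))^2\Big).\end{aligned}$$
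Let $\zeta=1-\varepsilon^2/36$. If $\mathrm{TV}(\mu,\Gamma(\mu))\le1-\zeta^k$, then some $p_j$ has $\mathrm{TV}(p_j,F(p_j))\le\varepsilon/4$ and yields a solution.

**Step 4: Choice of parameters.** Set $c=\min\{\frac12\log_B(1/\zeta),\ \varepsilon/(4B)\}$.

If $L\ge B$, take $k=\lfloor\log_BL\rfloor\ge\frac12\log_BL$. Then $\Gamma$ is $L$-Lipschitz and $1-L^{-c}\le1-\zeta^k$.

If $1<L<B$, take instead $\Gamma(p)=(1-\vartheta)p+\vartheta F(p)$ on $X$, with $\vartheta=(L-1)/B$. This map is $L$-Lipschitz, and its error at $p$ is $\vartheta\,\mathrm{TV}(F(p),p)$. Since $1-L^{-c}\le c(L-1)\le\vartheta\varepsilon/4$, Step 1 applies.

In both cases, let $P(\cdot|s,\mu)=\Gamma(\mu)$ for every $s$. Then $P\in\mathcal P_L$ is simple and $\Gamma_P=\Gamma$. For fixed $L$, the reduction takes polynomial time. This proves Theorem 4. ∎

### B.4 Proof of Intractability of FH-MFG

**Defining the game.** Apply Lemma 7 with
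$$\phi_p(i,0)=1-\tfrac12\psi_i^+(y(p)),\qquad\phi_p(i,1)=1-\tfrac12\psi_i^-(y(p)).$$
These weights lie in $[\frac12,1]$ and are $O(1)$-Lipschitz in $p$.

In each of the first $k$ rounds, the agent receives a fresh uniform index $i\in\{1,\dots,n\}$ and chooses a bit as her action. Her state records the current index and all earlier index–bit pairs. At time $k$ she reaches a state in $X^k$, which is absorbing. These dynamics do not depend on the population, and there are polynomially many states for fixed $k$.

The reward is zero outside $X^k$. At $s\in X^k$ it is $\Psi_{\bar\mu}(s)$, where $\bar\mu$ is the population distribution with all mass outside $X^k$ moved to one fixed element of $X^k$. By Lemma 7, this is a simple reward in $\mathcal R_{B^k}$, after enlarging the absolute constant $B$ if necessary.

**Computing exploitability.** Fix any policy, and let $\mu$ be its distribution at time $k$. For each $j$ and $i$, one of $\phi_{p_j}(i,0)$ and $\phi_{p_j}(i,1)$ equals $1$. A best response therefore earns $H-k$.

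Under $\mu$, the $j$-th index is uniform and independent of the first $j-1$ pairs. The density of $\mu^j$ with respect to $\mu$ depends only on those pairs. Hence the index marginal of $p_j$ is uniform, and
$$\langle p_j,\phi_{p_j}\rangle=1-\tfrac12\mathrm{reg}(y(p_j)).$$
By (10), the exploitability is exactly
$$(H-k)\Big(1-\prod_{j=1}^k\big(1-\tfrac12\mathrm{reg}(y(p_j))\big)\Big).\tag{12}$$

**Conclusion.** For part 1, take $k=1$ and $H=2$, and divide the reward by $B$. Then $R\in\mathcal R_1$, and exploitability at most $\varepsilon_0=\varepsilon/(2B)$ implies $\mathrm{reg}(y(p_1))\le\varepsilon$.

For part 2, take
$$k=\Big\lceil\frac2\varepsilon\ln\frac2\delta\Big\rceil,\qquad\lambda=B^k,\qquad H_0=\lceil2k/\delta\rceil.$$
If $\mathrm{reg}(y(p_j))>\varepsilon$ for every $j$, then (12) exceeds $(1-\delta/2)^2H>(1-\delta)H$. So any policy of exploitability at most $(1-\delta)H$ has $\mathrm{reg}(y(p_j))\le\varepsilon$ for some $j$.

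In both parts, the distributions $p_j$ can be computed from the policy in polynomial time, and Lemma 6 recovers a solution. This proves Theorem 5. ∎
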